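\documentclass[a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate]{label=(\arabic*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NExt}{\mathop{\mathsf{NExt}}}
\newcommand{\Ext}{\mathop{\mathsf{Ext}}}
\newcommand{\ML}[1]{\mathsf{#1}}
\newcommand{\TL}[1]{\mathsf{#1}_t}
\newcommand{\KC}{\mathsf{KC}}
\newcommand{\Sat}{\mathsf{Sat}_2}
\newcommand{\Log}{\mathsf{Log}}
\newcommand{\dm}[1]{\langle #1\rangle}
\newcommand{\E}{\mathsf{E}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\lO}{\mathsf{O}}
\newcommand{\lG}{\mathsf{G}}
\newcommand{\lX}{\mathsf{X}}
\newcommand{\lQ}{\mathsf{Q}}
\newcommand{\lL}{\mathsf{Live}}
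\newcommand{\Lv}{\mathit{Live}}
\newcommand{\code}{\mathsf{code}}
\newcommand{\stay}{\mathsf{stay}}
\newcommand{\ff}{\mathfrak{F}}
\newcommand{\fg}{\mathfrak{G}}
\newcommand{\ft}{\mathfrak{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bd}{\blacklozenge}
\newcommand{\bb}{\blacksquare}
\newcommand{\ve}{\varnothing}
\renewcommand{\phi}{\varphi}

\title{Kripke completeness is as hard as second-order logic,\\ even in $\NExt\TL{Grz}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the exact complexity of Kripke completeness. For finitely axiomatizable normal modal logics, it is many-one equivalent to satisfiability in full second-order logic. The same holds for the extensions of the tense logics $\TL{K}$, $\TL{K4}$, $\TL{S4}$ and $\TL{Grz}$, and for bi-superintuitionistic logics, where even undecidability was left open by Chen and Takahashi. Consequently, Kripke completeness is not definable in arithmetic of any finite order, and it is not absolute: there is a finitely axiomatizable logic that is Kripke complete exactly when the continuum hypothesis holds, and another that is Kripke complete exactly when there is a measurable cardinal. We also show that the sizes of the frames needed by complete finitely axiomatizable logics are cofinal in the L\"owenheim number of second-order logic. The proof rests on a method of deferred verification, which forces every frame of a logic to contain a prescribed structure while hiding that structure from each single formula.
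\end{abstract}

\section{Introduction}

This paper studies how undecidable Kripke completeness is. A logic is handed to an algorithm as a finite axiomatization over a base logic $L_0$, so the object of study is the set
\[
\KC(L_0)=\{\phi : L_0\oplus\phi \text{ is Kripke complete}\}.
\]
For background on decision problems of this kind, see \cite[Chapter 17]{CZ} and \cite{WZ}.

In the unimodal setting, incomplete logics were found by Thomason \cite{Th74} and Fine \cite{Fine}. Thomason \cite{Th82} then proved that $\KC(\ML{K})$ is undecidable, and Chagrov \cite{Ch90} developed a general method, based on Minsky machines, that applies to transitive logics as well.

For tense logics, the first incomplete example is again due to Thomason \cite{Th72}. Building on work of Chagrov and Shehtman \cite{ChSh}, Chen and Takahashi recently showed that Kripke completeness is undecidable in $\NExt\TL{K4}$ \cite{CT1}, and then in $\NExt\TL{Grz}$ and $\NExt\TL{S4}$ \cite{CT2}. The latter paper is our starting point. It leaves the question open for the lattice $\Ext\ML{biIPC}$ of bi-superintuitionistic logics.

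These undecidability proofs reduce from recursively enumerable sets. The definition of completeness, on the other hand, quantifies over frames of all cardinalities, and the evident upper bound is second-order logic. The gap matters. A substantially better upper bound would be a uniform criterion for completeness, stated for instance in terms of frames of some fixed size. We are not aware of any earlier result that places $\KC(\ML{K})$ outside the arithmetical hierarchy.

In this paper, we close the gap: Kripke completeness is many-one equivalent to the set $\Sat$ of satisfiable second-order sentences. Table~\ref{tab} lists the lattices covered. It follows that the completeness of a single calculus can be equivalent to the continuum hypothesis, or to the existence of a measurable cardinal. It also follows that complete finitely axiomatizable logics obey no better L\"owenheim theorem than second-order logic does.

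\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c}
 & Earlier work & This paper\\ \hline
$\NExt\ML{K}$ & undecidable \cite{Th82} & $\equiv_m\Sat$\\ \hline
$\NExt\TL{K}$, $\NExt\TL{K4}$ & undecidable \cite{CT1} & $\equiv_m\Sat$\\ \hline
$\NExt\TL{S4}$, $\NExt\TL{Grz}$ & undecidable \cite{CT2} & $\equiv_m\Sat$\\ \hline
$\Ext\ML{biIPC}$ & left open in \cite{CT2} & $\equiv_m\Sat$
\end{tabular}
\caption{Kripke completeness of finitely axiomatizable logics}
\label{tab}
\end{table}

The closest earlier result is Thomason's theorem \cite{Th75} that \emph{frame consequence} is as hard as second-order validity; see also Kracht \cite{Kr99} on logics that need very large frames. We use Thomason's theorem, but it does not give ours. A finitely axiomatizable logic is recursively enumerable, so if it is complete, then the set of formulas valid in its frames is recursively enumerable too. A logic whose frames allow second-order truths to be read off is therefore always incomplete. What we need is a logic all of whose frames contain a prescribed complicated structure, although the formulas valid in these frames reveal nothing about it beyond what is derivable.

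We achieve this by \emph{deferred verification}. A frame is a sequence of levels, each carrying a candidate for the structure. The candidate may be replaced, but only finitely often. If it is never replaced again, then each of its subsets is eventually tested. So the last candidate is genuine. A single formula, however, sees only finitely many levels, and on those we can postpone the tests it cannot control. To bring the construction into $\NExt\TL{Grz}$, we prove a simulation theorem for polymodal tense logics. It combines the idea of Thomason's simulations \cite{Th74b,KW} with the method of good valuations formulated in \cite{CT2}.

This paper is organized as follows. Section~\ref{sec:prelim} fixes notation and states the results we quote. Section~\ref{sec:upper} gives the upper bound. Section~\ref{sec:main} is the main part: the theorems and their consequences are stated in Section~\ref{sub:thms} and proved in the remaining subsections.

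\section{Preliminaries}\label{sec:prelim}

\subsection{Tense logics}

We work in ZFC and refer to \cite{BRV,CZ} for modal logic. A \emph{signature} is a finite set of relation symbols. Each symbol $r$ provides diamonds $\dm{r}$ and $\dm{r^{-1}}$, with dual boxes $[r]$ and $[r^{-1}]$. A \emph{polymodal tense logic} is a normal logic containing $p\to[r]\dm{r^{-1}}p$ and $p\to[r^{-1}]\dm{r}p$ for every $r$. In a frame, $r[x]$ is the set of $r$-successors of $x$, and $\dm{r}Y$ is the set of points with an $r$-successor in $Y$. Frames are non-empty. A logic is \emph{Kripke complete} if it is the logic $\Log(\mathcal C)$ of some class $\mathcal C$ of Kripke frames.

We also use \emph{labels}, that is, propositional constants interpreted by fixed subsets of a frame. They are only a notational device. A label is a relation symbol $c$ subject to the axiom $\dm{c}p\to p$, since a subrelation of the identity is the same thing as a subset.

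If there is just one relation symbol, we write $\Diamond,\Box,\bd,\bb$ for the four modalities. The logics $\TL{K}$, $\TL{K4}$ and $\TL{S4}$ are the tense logics of all frames, of transitive frames and of preorders. The logic $\TL{Grz}$ extends $\TL{S4}$ by $\mathsf{grz}=\Box(\Box(p\to\Box p)\to p)\to p$ and its mirror image. It is valid in every poset of finite depth.

Two points are \emph{neighbors} if one is related to the other by some relation of the frame. \emph{Distance} and \emph{component} refer to the resulting graph. With one relation symbol, put $\Delta\phi=\phi\vee\Diamond\phi\vee\bd\phi$, let $\Delta^k$ be the $k$-th iterate of $\Delta$, and put $\nabla^k=\neg\Delta^k\neg$. Thus $\Delta^k\phi$ says that $\phi$ holds within distance $k$.

The canonical frame of a logic $L$ validates all Sahlqvist formulas in $L$. Its \emph{admissible} sets are the truth sets of formulas, and $L$ holds under all admissible valuations. The admissible sets are the clopen sets of a Stone topology in which every $r[x]$ is closed. In particular, the frame is \emph{differentiated}: admissible sets separate points.

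\subsection{Transfer between lattices}

We write $\leq_m$ and $\equiv_m$ for many-one reducibility and equivalence. The first result we quote is the simulation theorem of Kracht and Wolter, which builds on \cite{Th74b}.

\begin{theorem}[\cite{KW}]\label{thm:KW}
From a finite axiomatization of a normal bimodal logic $L$ one can compute a finite axiomatization of a normal unimodal logic that is Kripke complete if and only if $L$ is.
\end{theorem}

The second is the Blok--Esakia theorem for bi-intuitionistic logic. Let $t$ be the G\"odel translation of bi-intuitionistic formulas into tense formulas. A poset validates $\phi$ if and only if it validates $t(\phi)$.

\begin{theorem}[\cite{Wo98}; computability in \cite{CT2}]\label{thm:BE}
The maps $\sigma L=\TL{Grz}\oplus t[L]$ and $\rho M=\{\phi:t(\phi)\in M\}$ are mutually inverse isomorphisms between $\Ext\ML{biIPC}$ and $\NExt\TL{Grz}$. From a finite axiomatization of $M$ one can compute a finite axiomatization of $\rho M$.
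\end{theorem}

\subsection{Second-order logic}

Second-order logic always has the full semantics. Its \emph{L\"owenheim number} $\ell_2$ is the supremum, over all satisfiable sentences, of the least size of a model. The set $\Sat$ is complete for the sets of natural numbers that are $\Sigma_2$ in the L\'evy hierarchy; see \cite{Va}.

\begin{theorem}[Thomason \cite{Th75}]\label{thm:Th}
From a second-order sentence $\Phi$ one can compute unimodal formulas $\alpha$ and $\alpha'$ such that $\Phi$ is valid if and only if every Kripke frame validating $\alpha$ validates $\alpha'$.
\end{theorem}

\begin{corollary}\label{cor:Th}
From a second-order sentence $\Phi$ one can compute a polymodal formula $\theta$ that is valid in some Kripke frame if and only if $\Phi$ is satisfiable.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:Th} to $\neg\Phi$. Replace each variable $p_j$ of $\alpha'$ by $\dm{B_j}\top$, obtaining $\alpha''$, and put $\theta=\alpha\wedge\dm{D}\neg\alpha''$, where $D$ and the $B_j$ are new symbols. A frame for $\alpha$ can be expanded to a frame for $\theta$ exactly when it refutes $\alpha'$.
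\end{proof}

\section{An Upper Bound for Kripke Completeness}\label{sec:upper}

From now on, $L_0$ is one of $\ML{K}$, $\TL{K}$, $\TL{K4}$, $\TL{S4}$, $\TL{Grz}$ and $\ML{biIPC}$. For an infinite cardinal $\mu$, let $\mathbb N_\mu$ be a set of size $\mu$ with a distinguished, co-infinite copy of $(\omega,+,\cdot)$.

\begin{proposition}\label{prop:upper}
There is a second-order formula $\mathrm{Comp}(x)$ such that, for all $\mu$ and $\phi$, we have $\mathbb N_\mu\vDash\mathrm{Comp}(\ulcorner\phi\urcorner)$ if and only if $L_0\oplus\phi$ is inconsistent or is the logic of a Kripke frame of size at most $\mu$. Moreover, $\KC(L_0)\leq_m\Sat$.
\end{proposition}

\begin{proof}
Derivability is arithmetical. Frames on subsets of the domain, valuations and satisfaction relations are all coded by relations on the domain. So we can say that there is a frame whose valid formulas are exactly the theorems of $L_0\oplus\phi$. This gives $\mathrm{Comp}$.

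A consistent complete logic is the logic of a single frame, namely a disjoint union of countermodels. Hence $\phi\in\KC(L_0)$ if and only if $\mathrm{Comp}(\ulcorner\phi\urcorner)$ has a model of the form $\mathbb N_\mu$. Being of this form is expressed by a second-order sentence.
\end{proof}

\section{Second-Order Hardness in \texorpdfstring{$\NExt\TL{Grz}$}{NExt Grzt}}\label{sec:main}

\subsection{Main theorems}\label{sub:thms}

\begin{theorem}[Main Theorem 1]\label{thm:main}
Let $L_0$ be one of $\ML{K}$, $\TL{K}$, $\TL{K4}$, $\TL{S4}$, $\TL{Grz}$ and $\ML{biIPC}$. From a second-order sentence $\Phi$ one can compute a formula $\phi$ such that
\[
L_0\oplus\phi \text{ is Kripke complete}\iff \Phi\text{ is satisfiable}.
\]
Hence $\KC(L_0)\equiv_m\Sat$.
\end{theorem}

The passage to reflexive and transitive frames is provided by the second theorem.

\begin{theorem}[Main Theorem 2]\label{thm:sim}
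From a finite axiomatization of a polymodal tense logic $L$ one can compute a finite axiomatization of a logic $L^g\in\NExt\TL{Grz}$ such that $L^g$ is Kripke complete if and only if $L$ is. The canonical frame of $L^g$ is a poset of depth at most $3$.
\end{theorem}

We first draw the consequences of Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:CH}
For each of the following statements there is a formula $\phi$ such that ZFC proves the statement equivalent to the Kripke completeness of $L_0\oplus\phi$:
\begin{enumerate}
\item the continuum hypothesis holds;
\item the continuum hypothesis fails;
\item there is a measurable cardinal.
\end{enumerate}
In particular, forcing can both destroy and create Kripke completeness.
\end{corollary}

\begin{proof}
Each statement is provably equivalent to the satisfiability of a particular second-order sentence, and Theorem~\ref{thm:main} is a theorem of ZFC.
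\end{proof}

For a consistent Kripke complete logic $L$, let $\|L\|$ be the least size of a Kripke frame whose logic is $L$.

\begin{corollary}\label{cor:size}
\leavevmode
\begin{enumerate}
\item The set $\KC(L_0)$ is not definable in $n$-th order arithmetic for any $n$.
\item The supremum of $\|L\|$ over the consistent, complete, finitely axiomatizable extensions $L$ of $L_0$ is $\ell_2$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\mu$ be infinite and the least size of a model of some second-order sentence. Then $\mathbb N_\mu$ is characterized up to isomorphism by a second-order sentence. So its second-order theory reduces to $\Sat$, and hence to $\KC(L_0)$. By Tarski's theorem on the undefinability of truth, no second-order formula defines $\KC(L_0)$ in $\mathbb N_\mu$. Taking $\mu=\beth_n$ gives (1).

For (2), the sentence in the proof of Proposition~\ref{prop:upper} shows that $\|L\|\leq\ell_2$. If the supremum were below $\ell_2$, it would be at most some $\mu$ as above. Then $\mathrm{Comp}$ would define $\KC(L_0)$ in $\mathbb N_\mu$, a contradiction.
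\end{proof}

\begin{remark}
Our construction depends on the absence of a master modality. It does not apply to $\NExt\ML{K4}$, $\NExt\ML{S4}$, $\NExt\ML{Grz}$ or $\Ext\ML{IPC}$, and we make no claim about these lattices.
\end{remark}

The proof proceeds as follows.
\begin{enumerate}
\item Section~\ref{sub:logic}: For each polymodal formula $\theta$, we define a consistent polymodal tense logic $L(\theta)$. Every Kripke frame for $L(\theta)$ contains a frame for $\theta$.
\item Section~\ref{sub:compl}: If $\theta$ has a Kripke frame, then $L(\theta)$ is Kripke complete. This is the key step.
\item Section~\ref{sub:sim}: We prove Theorem~\ref{thm:sim}.
\item Section~\ref{sub:red}: We assemble the reduction.
\end{enumerate}

\subsection{The logic \texorpdfstring{$L(\theta)$}{L(theta)} and timelines}\label{sub:logic}

Fix a polymodal formula $\theta$ with set of relation symbols $\cR$ and variables $p_1,\dots,p_s$. Let $\Gamma$ be the set of the $2^s$ formulas $\pm p_1\wedge\dots\wedge\pm p_s$. A \emph{valuation on} a set $G$ assigns subsets of $G$ to $p_1,\dots,p_s$. We identify it with the partition $(V(\gamma))_{\gamma\in\Gamma}$ of $G$, whose parts may be empty.

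The signature of $L(\theta)$ has the labels $\lO,\lG,\lX,\lQ,\lL$, a symbol $N$ (``next level''), and the \emph{inner} symbols $U$, $<$, $S$, $C_\gamma$ $(\gamma\in\Gamma)$ and $R$ $(R\in\cR)$. We write $>$ for the converse of $<$ and put
\[
\E=\dm{U},\qquad \A=[U],\qquad \stay=\A(\lQ\to[N]\lQ),\qquad \code=\bigwedge_{\gamma\in\Gamma}[C_\gamma]\gamma .
\]

\begin{definition}
$L(\theta)$ is the least polymodal tense logic containing the following axioms. Conditions stated in words stand for the usual Sahlqvist formulas expressing them.
\begin{enumerate}[label=(A\arabic*),leftmargin=*]
\item $U$ is an equivalence relation containing all inner relations. The labels $\lO,\lG,\lX$ partition the frame, $\lQ\subseteq\lO$ and $\lL\subseteq\lX$. Moreover, ${<}\subseteq\lO^2$, $S\subseteq\lX^2$, $C_\gamma\subseteq\lX\times\lG$, and $R\subseteq\lG^2$ for $R\in\cR$.
\item $<$ is transitive; \ $\lO\wedge\E(\lO\wedge p)\to p\vee\dm{<}p\vee\dm{>}p$; \ $\E\lG$; \ $\lX\wedge\E(\lG\wedge p)\to\bigvee_{\gamma}\dm{C_\gamma}p$.
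\item $N$ is an injective partial function preserving $\lO$, $\lG$ and $\lX$. For each inner symbol $r$,
\[
\dm{N^{-1}}\dm{r}\dm{N}p\to\dm{r}p\quad\text{and}\quad\dm{N}\dm{r}\dm{N^{-1}}p\to\dm{r}p.
\]
\item $\lO\to\dm{N}\top$; \ $\neg\lO\to(\dm{N}\top\leftrightarrow\stay)$; \ $\lO\wedge\E\dm{N^{-1}}\top\to\dm{N^{-1}}\top$; \\ $\E(\neg\lO\wedge\dm{N^{-1}}\top)\to\dm{N^{-1}}\top$.
\item $\E\lQ$; \ $\lQ\leftrightarrow\dm{<}\lQ$; \ $\dm{N}\lQ\to\lQ$.
\item $\dm{N}\lL\to\lL\wedge\dm{S}\top\wedge[S]\lL$.
\end{enumerate}
\begin{enumerate}[label=(B\arabic*),leftmargin=*]
\item $\E p\to\E(p\wedge[>]\neg p)$.
\item $\E p\to\E(p\wedge[S]\neg p)$.
\item $\E(\lL\wedge\code)$.
\item $\lX\wedge\neg\lL\wedge\code\to\A(\lG\to\theta)$.
\end{enumerate}
\end{definition}

The axioms (A1)--(A6) are Sahlqvist or variable-free, hence canonical. The formulas in (A3) say that $N$ preserves and reflects every inner relation. The axioms (B1)--(B4) do not mention $N$, so each of them concerns one $U$-class at a time.

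The intuitive meaning is as follows. The $\lG$-points of a $U$-class form a candidate frame for $\theta$, and the $\lX$-points are codes for valuations on it. Every valuation has a live code by (B3), and a dead code certifies $\theta$ by (B4). As long as the candidate is kept, (A6) and (B2) make every code die eventually. The candidate is replaced only when the initial segment $\lQ$ shrinks, which by (B1) happens finitely often. We now make this picture precise.

\begin{definition}
A \emph{body} is a disjoint union $G\sqcup X$, where $G\neq\ve$, with relations $R\subseteq G^2$ $(R\in\cR)$, $S\subseteq X^2$, and $C_\gamma\subseteq X\times G$ such that $\bigcup_\gamma C_\gamma=X\times G$. A point $x\in X$ \emph{codes} a valuation $V$ on $G$ if $C_\gamma[x]=V(\gamma)$ for all $\gamma$.

A \emph{timeline} consists of the following data.
\begin{enumerate}
\item An interval $K\subseteq\mathbb Z$ with no upper bound.
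\item A set $O$ with a transitive relation $<$ under which distinct points are comparable.
\item Non-empty sets $Q_k\subseteq O$, for $k\in K$, with $Q_k=\dm{<}Q_k$ and $Q_{k+1}\subseteq Q_k$. A maximal subinterval of $K$ on which $Q_k$ is constant is called an \emph{epoch}.
\item For each epoch $J$, a body $B_J=G\sqcup X$ and sets $\Lv_k\subseteq X$, for $k\in J$, such that
\begin{equation}\label{eq:live}
\Lv_{k+1}\subseteq \Lv_k\cap\dm{S}X\cap[S]\Lv_k\qquad\text{whenever } k,k+1\in J.
\end{equation}
\end{enumerate}
We regard a timeline as a Kripke frame. For $k\in J$, its \emph{level} $k$ is $\{k\}\times(O\sqcup B_J)$. The levels are the $U$-classes. The other inner relations and the labels are read off from the data. Finally, $(k,u)\mathrel{N}(k+1,u)$ if $u\in O$, or if $k,k+1\in J$ and $u\in B_J$.
\end{definition}

Since the sets $C_\gamma[x]$ cover $G$, a point $x\in X$ satisfies $\code$ under a valuation exactly when it codes the restriction of that valuation to $G$.

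\begin{lemma}\label{lem:timeline}
Every timeline validates (A1)--(A6). Conversely, let $\ff$ be a Kripke frame validating (A1)--(A6) and let $w\in\ff$. Then there are a timeline with $0\in K$ and a p-morphism from it to $\ff$, for all relations and their converses, that maps each level isomorphically onto a $U$-class and maps level $0$ onto the class of $w$.
\end{lemma}

\begin{proof}
The first claim is checked by inspection, noting that $\stay$ holds at level $k$ exactly when $Q_{k+1}=Q_k$.

For the converse, let $Z$ be a $U$-class. It contains $\lO$-points by (A5). By (A3) and (A4), $N$ maps them isomorphically onto the $\lO$-points of a single class $Z^+$. Likewise, if some point of $Z$ has an $N$-predecessor, then $Z=(Z^-)^+$ for a unique class $Z^-$. If $\stay$ holds in $Z$, then $N$ also maps the remaining points of $Z$ isomorphically onto the remaining points of $Z^+$. Otherwise no $N$-edge leaves the former or enters the latter.

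Starting from the class of $w$, iterate $(\cdot)^+$ forever and $(\cdot)^-$ as long as it is defined. Take disjoint copies of the resulting classes, and give two points the same name if they are joined by $N$. By (A1), (A2), (A5) and (A6), this yields a timeline.
\end{proof}

\begin{lemma}\label{lem:sound}
If $L(\theta)$ has a Kripke frame, then so has $\theta$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:timeline}, there is a timeline each level of which validates (B1)--(B4). By (B1), $<$ is a strict well-order. The $Q_k$ form a decreasing sequence of initial segments, so there is a last epoch $J$. Let $G\sqcup X$ be its body and put $I=\bigcap_{k\in J}\Lv_k$. By \eqref{eq:live}, every point of $I$ has an $S$-successor, and all its $S$-successors are in $I$. So $I=\ve$ by (B2).

Let $V$ be any valuation on $G$. By (B3), some $x\in X$ codes $V$. As $x\notin\Lv_k$ for some $k\in J$, axiom (B4) shows that $\theta$ is true throughout $G$ under $V$. Hence $G$, with its $\cR$-relations, validates $\theta$.
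\end{proof}

Let $\fg$ be any Kripke frame of signature $\cR$. Its \emph{standard body} has $G=\fg$, and $X$ consists of the pairs $(V,j)$ with $V$ a valuation on $G$ and $j\in\omega$. The point $(V,j)$ codes $V$, and the $S$-edges go from $(V,j+1)$ to $(V,j)$. A \emph{standard epoch over} $\fg$ is an epoch with this body and with a first level $k_0$, in which $\Lv_{k_0+i}=\{(V,j):j\geq i\}$. Condition \eqref{eq:live} holds, and every level of the epoch validates (B2) and (B3). The first level validates (B4) vacuously, and all levels do if $\fg\vDash\theta$.

\begin{lemma}\label{lem:cons}
$L(\theta)$ is consistent.
\end{lemma}

\begin{proof}
For $m\in\omega$, let $\ft_m$ be the timeline with $K=\omega$, $O=\omega\cdot(m+1)$ and $Q_k=\omega\cdot\max(m+1-k,1)$, all of whose epochs are standard over a one-point frame. Every level $k\leq m$ begins an epoch. So all axioms are valid at all points of these levels.

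Consider the formulas $\phi$ for which there is $d$ such that, for every $m$, $\phi$ is valid at all points of $\ft_m$ of level at most $m-d$. Since each relation changes the level by at most one, they form a normal logic. It contains $L(\theta)$ and does not contain $\bot$.
\end{proof}

\subsection{Completeness of \texorpdfstring{$L(\theta)$}{L(theta)}}\label{sub:compl}

We shall take finitely many levels of the canonical model and repair them so that (B1)--(B4) hold under arbitrary valuations. The repairs must be invisible to a given formula, which is ensured by the following notion.

\begin{definition}
Let $\mathfrak A$ be a set with finitely many binary relations, and let $\cY$ be a finite Boolean algebra of subsets of $\mathfrak A$. A \emph{$\cY$-copy} of $\mathfrak A$ is a structure $\mathfrak A'$ of the same signature with a map $\pi:\mathfrak A'\to\mathfrak A$ such that, for all $Y\in\cY$:
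\begin{enumerate}[label=(C\arabic*),leftmargin=*]
\item if $Y\neq\ve$, then $\pi^{-1}Y\neq\ve$;
\item $\dm{r}\pi^{-1}Y=\pi^{-1}\dm{r}Y$ whenever $r$ is one of the relations or the converse of one.
\end{enumerate}
\end{definition}

Apply Lemma~\ref{lem:timeline} to a point of the canonical frame of $L(\theta)$, and call the result a \emph{canonical timeline}. Call a subset of $O$, or of a body $B_J$, \emph{admissible} if it is the trace on some level of an admissible set of the canonical frame. The choice of level (within $J$, for $B_J$) does not matter, because $\dm{N}$ and $\dm{N^{-1}}$ carry traces between adjacent levels. The admissible sets are closed under the Boolean operations and under the diamonds of $O$ and $B_J$, and they separate points. For each body $B_J=G\sqcup X$ and each $k\in J$, we have the following facts.

\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item Each non-empty admissible $Y\subseteq O$ has a point outside $\dm{>}Y$.
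\item Each non-empty admissible $Y\subseteq X$ has a point outside $\dm{S}Y$.
\item Each admissible valuation on $G$ is coded by a point of $\Lv_k$.
\item If $x\in X\setminus\Lv_k$ codes an \emph{arbitrary} valuation $V$ on $G$, then $\theta$ is true throughout $G$ under $V$.
\end{enumerate}
The first three are (B1)--(B3) for admissible valuations. For (F4), the sets $C_\gamma[x]$ are pairwise disjoint and closed in the canonical frame. By compactness, they are separated by a clopen partition. So $V$ is admissible, and (B4) applies.

The first repair concerns $O$. It is a variant of the classical completeness argument for well-ordered time (cf.\ \cite{Bull}). What matters for us is that it leaves room for $Q_k$ to shrink once more.

\begin{lemma}\label{lem:order}
Let $\cY$ be a finite Boolean algebra of admissible subsets of $O$ in a canonical timeline. Then $(O,<)$ has a $\cY$-copy that is a strict well-order, in which $\pi^{-1}Q$ has order type at least $\omega\cdot2$ for every non-empty $Q\in\cY$ with $Q=\dm{<}Q$.
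\end{lemma}

\begin{proof}
Call two points equivalent if they belong to the same sets among
\[
\dm{<}Y,\qquad Y\cup\dm{<}Y,\qquad \dm{>}Y,\qquad Y\cup\dm{>}Y\qquad(Y\in\cY).
\]
Each of these sets is closed downwards or upwards, and distinct points are comparable. So the finitely many classes are linearly ordered: every point of an earlier class is below every point of a later one, and never above it.

Call a class \emph{thick} if it contains points $x_1<x_2$, possibly equal. Any other class is a single irreflexive point. We claim that
\begin{equation}\label{eq:thick}
\text{if $Y\in\cY$ meets a thick class $I$, then $I\subseteq\dm{<}Y\cap\dm{>}Y$.}
\end{equation}
Indeed, $I\subseteq Y\cup\dm{<}Y$, so this set contains $x_2$. Hence $x_1\in\dm{<}Y$, and therefore $I\subseteq\dm{<}Y$. The other half is symmetric.

Keep the classes that are not thick. Replace each thick class $I$ by a copy of $\omega\cdot2$, and let $\pi$ map this copy into $I$ so that every atom of $\cY$ meeting $I$ is hit cofinally often. The result is a well-order satisfying (C1).

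In (C2), the inclusions from left to right follow from the ordering of the classes and \eqref{eq:thick}. For the other inclusions, suppose first that $\pi(u)<y\in Y$. Then $y$ lies in a later class than $\pi(u)$, or in the same class, which is then thick. In both cases $\pi^{-1}Y$ has a point above $u$. Suppose next that $\pi(u)\in\dm{>}Y$. By (F1), there is $y\in Y\setminus\dm{>}Y$. Since $\dm{>}Y$ is an upward closed union of classes, $y$ lies in an earlier class than $\pi(u)$. So $\pi^{-1}Y$ has a point below $u$.

Finally, a non-empty $Q=\dm{<}Q$ in $\cY$ is a union of classes. The last of these is thick, since each point of $Q$ is below some point of $Q$.
\end{proof}

The second repair adds codes for all valuations, including those that refute $\theta$. The new codes do no harm because they stay alive for as long as we need.

\begin{lemma}\label{lem:body}
Let $B_J=G\sqcup X$ be a body of a canonical timeline and let $j\in J$. Let $\cY$ be a finite Boolean algebra of admissible subsets of $B_J$ containing $G$ and $X$. Then $B_J$ has a $\cY$-copy that is a body $G\sqcup X'$, with the same $\cR$-relations and with $\pi$ the identity on $G$, such that:
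\begin{enumerate}
\item there is no infinite $S$-path in $X'$;
\item every valuation on $G$ is coded by a point of $\pi^{-1}\Lv_j$;
\item if $k\in J$, $k\leq j$, and $u\in X'\setminus\pi^{-1}\Lv_k$ codes $V$, then $\theta$ is true throughout $G$ under $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{type} is an atom of the finite Boolean algebra generated by $\cY$ and all the sets $\dm{r}Y$, where $Y\in\cY$ and $r$ is a relation of the body or its converse. Types are admissible. By repeated use of (F2), list the types contained in $X$ as $\tau_0,\tau_1,\dots$ so that each $\tau_i$ contains a point $z_i$ with
\[
S[z_i]\subseteq\tau_0\cup\dots\cup\tau_{i-1}.
\]
For $x\in\tau_i$, put $h(x)=i$.

Let $V$ be an arbitrary valuation on $G$. For each type $\tau\subseteq G$, choose one point from each non-empty set $\tau\cap V(\gamma)$, and split $\tau$ into admissible pieces, each containing exactly one chosen point. Assigning each piece to the corresponding $\gamma$, we obtain an admissible valuation $V^*$ such that
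\begin{equation}\label{eq:pattern}
V(\gamma)\text{ and }V^*(\gamma)\text{ meet the same types, for every }\gamma\in\Gamma.
\end{equation}
By (F3), choose $x_V\in\Lv_j$ coding $V^*$.

The set $X'$ consists of \emph{old} and \emph{new} points:
\begin{itemize}
\item the pairs $(x,i)$ with $x\in X$ and $h(x)\leq i<\omega$, where $\pi(x,i)=x$ and $C_\gamma[(x,i)]=C_\gamma[x]$;
\item the pairs $(V,i)$ with $h(x_V)\leq i<\omega$, where $\pi(V,i)=x_V$ and $C_\gamma[(V,i)]=V(\gamma)$.
\end{itemize}
Call $i$ the \emph{height} of such a point. Put $u\mathrel{S}v$ if $u$ has greater height than $v$ and some point of the type of $\pi(u)$ has an $S$-successor of the type of $\pi(v)$.

Items (1) and (2) are clear. For (3), $\Lv_j\subseteq\Lv_k$ implies that $u$ is old. So $\pi(u)$ codes $V$, and (F4) applies. Condition (C1) holds because $\pi$ is onto. It remains to verify (C2), which is trivial for the $\cR$-relations. Let $Y\in\cY$.

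\emph{The relation $S$.} Suppose $u\mathrel{S}v$. The sets $Y$, $\dm{S}Y$ and $\dm{S^{-1}}Y$ are unions of types. So $\pi(v)\in Y$ implies $\pi(u)\in\dm{S}Y$, and $\pi(u)\in Y$ implies $\pi(v)\in\dm{S^{-1}}Y$.

Conversely, let $\pi(u)\in\dm{S}Y$, and let $\tau_i$ be its type. Then $z_i$ has an $S$-successor $y\in Y$, and $h(y)<i$. The height of $u$ is at least $i$, so $u\mathrel{S}(y,h(y))$. If instead $y\in Y$ and $y\mathrel{S}\pi(v)$, then $(y,i)\mathrel{S}v$ for all large $i$.

\emph{The relations $C_\gamma$.} For every $u\in X'$, the set $C_\gamma[u]$ meets $Y$ if and only if $C_\gamma[\pi(u)]$ does. This is trivial for old points and follows from \eqref{eq:pattern} for new ones.

For the converse relation, let $a\in G$. The old points alone witness $a\in\dm{C_\gamma^{-1}}\pi^{-1}Y$ exactly when $a\in\dm{C_\gamma^{-1}}Y$. So suppose that a new point $(V,i)$ is a witness, that is, $a\in V(\gamma)$ and $x_V\in Y$. By \eqref{eq:pattern}, some $a'$ of the same type as $a$ lies in $V^*(\gamma)=C_\gamma[x_V]$. Then $a'\in\dm{C_\gamma^{-1}}Y$, and hence $a\in\dm{C_\gamma^{-1}}Y$.
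\end{proof}

\begin{proposition}\label{prop:compl}
$L(\theta)$ is Kripke complete if and only if $\theta$ has a Kripke frame.
\end{proposition}

\begin{proof}
If $\theta$ has no Kripke frame, then $L(\theta)$ is a consistent logic without Kripke frames, by Lemmas~\ref{lem:sound} and~\ref{lem:cons}. So it is incomplete.

Suppose that $\fg\vDash\theta$, and let $\chi$ be an $L(\theta)$-consistent formula of modal depth $n$. Take a canonical timeline $\ft$, with the valuation pulled back from the canonical model, in which $\chi$ is true at a point of level $0$. Call $K\cap[-n,n]$ the \emph{window}.

Let $\cY_O$ be the Boolean algebra generated by the sets $Q_k$ and $\{u\in O:(k,u)\vDash\psi\}$, for $k$ in the window and $\psi$ a subformula of $\chi$. For each epoch $J$ meeting the window, let $\cY_J$ be generated by $G$, $X$, and the sets $\Lv_k$ and $\{u\in B_J:(k,u)\vDash\psi\}$, for $k\in J$ in the window and $\psi$ as before. These algebras are finite and consist of admissible sets. Let $O'$ be the $\cY_O$-copy from Lemma~\ref{lem:order}. Let $B_J'$ be the $\cY_J$-copy from Lemma~\ref{lem:body}, with $j$ the last element of $J$ in the window. We write $\pi$ for all the accompanying maps.

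Define a timeline $\ft'$ on $K\cap[-n,\infty)$ with the order $O'$ as follows.
\begin{itemize}
\item In the window, use the bodies $B'_J$ and the sets $Q'_k=\pi^{-1}Q_k$ and $\Lv'_k=\pi^{-1}\Lv_k$.
\item For $k>n$, let $Q'_k$ consist of the first $\omega$ points of $O'$, and let these levels form a standard epoch over $\fg$.
\end{itemize}
This is indeed a timeline. In the window, $Q'_k=\dm{<}Q'_k$ and \eqref{eq:live} follow from (C2). By (C1), each $Q'_k$ is non-empty and the division of the window into epochs is unchanged. The initial segment $Q'_n$ has order type at least $\omega\cdot2$, so it properly contains $Q'_{n+1}$, and a new epoch begins at level $n+1$.

The frame $\ft'$ validates (A1)--(A6) by Lemma~\ref{lem:timeline}, and (B1) because $O'$ is well-ordered. It validates (B2)--(B4) in the window by Lemma~\ref{lem:body}, and after the window because $\fg\vDash\theta$. So $\ft'$ is a Kripke frame for $L(\theta)$.

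Pull the valuation back along $\pi$ in the window, and define it arbitrarily elsewhere. We claim that for every $k$ in the window and every subformula $\psi$ of $\chi$ of modal depth at most $n-|k|$,
\[
\ft',(k,u)\vDash\psi\iff\ft,(k,\pi(u))\vDash\psi .
\]
The proof is by induction on $\psi$. The atomic and Boolean cases are immediate. The case of $U$ follows from (C1), and those of the other inner relations and their converses follow from (C2). In the cases of $N$ and $N^{-1}$ we have $|k|<n$. Then $(k,u)$ has an $N$-successor in $\ft'$ exactly when $(k,\pi(u))$ has one in $\ft$, and these are $(k+1,u)$ and $(k+1,\pi(u))$. The same goes for predecessors, so the induction hypothesis applies.

By the claim and (C1), $\chi$ is true at a point of level $0$ in $\ft'$.
\end{proof}

\subsection{Simulation by good valuations}\label{sub:sim}

We turn to Theorem~\ref{thm:sim}. Let $L$ be the polymodal tense logic with relation symbols $r_1,\dots,r_n$ axiomatized by a formula $\alpha$. We replace each point of a frame by a copy of a finite poset $P$. In reflexive frames the elements of $P$ cannot be named by variable-free formulas. As in \cite{CT2}, we name them relative to \emph{good} valuations, which here are the valuations that detect a three-element chain.

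\begin{definition}
Put $\ell=2n+4$ and $h=2\ell+3$. Consider the tree with center $o$ that consists of
\begin{itemize}
\item a \emph{tail} $o=x_0,x_1,\dots,x_h$;
\item \emph{legs} $o=y_{i,0},y_{i,1},\dots$, for $1\leq i\leq2n$, of length $\ell$ if $i\leq n$ and $\ell+1$ if $i>n$;
\item a leaf $z_i$ attached to $y_{i,i}$, for $1\leq i\leq 2n$.
\end{itemize}
Order each edge so that the endpoint at even distance from $o$ is the lower one. Write $e=x_h$, $b=x_{h-1}$ and $u=x_{h-2}$, so that $e>b<u$. The poset $P$ is obtained by inserting a new point $m$ with $b<m<u$. Its \emph{ports} are the minimal points $s_i=y_{i,\ell}$ and the maximal points $t_i=y_{n+i,\ell+1}$, for $1\leq i\leq n$. Let $d$ be the largest distance between two points of $P$.

For a frame $\ff=(W,r_1,\dots,r_n)$, the poset $\ff^P$ has domain $W\times P$. Its order consists of the pairs $(w,a)\leq(w,a')$ with $a\leq a'$, and the \emph{cross edges} $(w,s_i)\leq(v,t_i)$ with $w\mathrel{r_i}v$.
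\end{definition}

Cross edges join minimal points to maximal points. So the only three-element chains of $\ff^P$ are the copies of $b<m<u$. In particular, $\ff^P\vDash\TL{Grz}$.

A \emph{copy} of $P$ in a preorder is an injective order-preserving map $f$ from $P$ such that, whenever $a$ is not a port, the neighbors of $f(a)$ are exactly the images of the neighbors of $a$.

\begin{lemma}\label{lem:decode}
There are formulas $\varepsilon(q)$ and $\delta_a(q)$, for $a\in P$, such that in every $\ff^P$ and for every $Y\subseteq W$,
\[
\varepsilon(Y\times\{b\})=Y\times\{e\}\quad\text{and}\quad\delta_a(Y\times\{e\})=Y\times\{a\}.
\]
Moreover, a copy $f$ of $P$ in any preorder is determined by $f(b)$.
\end{lemma}

\begin{proof}
We show that, inside $P$, we can obtain $\{e\}$ from $\{b\}$, and every singleton from $\{e\}$, using only unions, intersections, differences, and $\Delta$ applied to sets without ports. These operations commute with $Z\mapsto Y\times Z$ and with $Z\mapsto f[Z]$, so both claims follow.

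We have $\Delta^2\{b\}\setminus\Delta\{b\}=\{x_{h-3}\}$, then $\Delta\{x_{h-3}\}\cap\Delta\{b\}=\{u\}$, and finally $\Delta\{b\}\setminus\Delta\{u\}=\{e\}$.

Let $D_j$ be the set of points at distance $j$ from $e$. For $j<h+\ell$, the set $D_j$ contains no port and can be obtained from $\{e\}$. The set $D_j\setminus\Delta D_{j+1}$ is $\{m\}$ for $j=2$, and is $\{z_i\}$ for $j=h+i+1$. The tail points are now given by the sets $D_j\setminus\{m\}$ with $j\leq h$. Next, $\{y_{i,i}\}=\Delta\{z_i\}\setminus\{z_i\}$. From there we move inwards along the leg by $\{y_{i,j-1}\}=\Delta\{y_{i,j}\}\cap D_{h+j-1}$. We move outwards, until the port is reached, by $\{y_{i,j+1}\}=\Delta\{y_{i,j}\}\setminus\{y_{i,j-1},y_{i,j},z_i\}$.
\end{proof}

The next formula carries the names to adjacent copies of $P$. With $D=2h+2\ell+2$, put
\[
\nu(q)=q\vee\bigl(\Delta^{D}q\wedge\neg\Delta^{D-1}q\wedge\nabla^{h}\Delta^{D}q\bigr).
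\]

\begin{lemma}\label{lem:spread}
In $\ff^P$ we have $\nu(Y\times\{e\})=Y'\times\{e\}$, for a set $Y'$ that contains $Y$ and all neighbors in $\ff$ of points of $Y$.
\end{lemma}

\begin{proof}
Assume $Y\neq\ve$, and let $g$ be the distance from $Y\times\{e\}$. For $v\notin Y$, the tail of $v$ can only be entered through $(v,o)$. Hence $g(v,x_j)=g(v,o)+j$ and $g(v,m)=g(v,b)$.

Suppose that $(v,a)$ satisfies the second disjunct of $\nu$. Then $g(v,a)=D>h+\ell+1$, so $v\notin Y$. If $a$ is $m$ or a tail point other than $e$, then $g$ takes the value $D+1$ within distance $2$, which is impossible. If $a$ is a leg point or some $z_i$, then $g(v,o)\geq D-\ell-1$. So $g(v,x_{\ell+2})>D$, although this point is within distance $2\ell+3=h$ of $(v,a)$. This too is impossible. Hence $a=e$.

Now let $v\notin Y$ be a neighbor of a point of $Y$. Going through the corresponding cross edge shows $g(v,e)\leq D$. Any path from $Y\times\{e\}$ to $(v,e)$ first reaches a port, then uses at least one cross edge, and finally leads from a port to $(v,e)$. In $P$, the distance from $e$ is $h+\ell$ for each $s_i$ and $h+\ell+1$ for each $t_i$. If the middle part of the path is a single edge, it joins an $s_i$ to a $t_i$. Otherwise it has length at least $2$. In both cases the path has length at least $D$. So $g(v,e)=D$. All points within distance $h$ of $(v,e)$ lie on the tail of $v$ or equal $(v,m)$, and there $g\leq D$.
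\end{proof}

Reserve three variables $q_0,q_1,q_2$, which will not occur in the other formulas we consider. Put
\[
\beta=q_0\wedge\Diamond\bigl(\neg q_0\wedge q_1\wedge\Diamond(\neg q_0\wedge\neg q_1)\bigr),
\qquad
\lambda^j_a=\delta_a(\nu^j(\varepsilon(\beta))).
\]
A point $x$ of a preorder is a \emph{trigger} if $x\leq y\leq z$ for some $y,z$ with $x,y,z$ pairwise distinct. A valuation is \emph{good at} $x$ if it makes $\beta$ true at $x$. In a differentiated general frame, $x$ is a trigger exactly when some admissible valuation is good at $x$. In $\ff^P$, the truth set of $\beta$ always has the form $Y\times\{b\}$. So Lemmas~\ref{lem:decode} and~\ref{lem:spread} give the following.
\begin{itemize}
\item[$(*)$] If a valuation on $\ff^P$ is good at $(w,b)$, and $v$ is within distance $j$ of $w$ in $\ff$, then $(v,a')\vDash\lambda^j_a$ if and only if $a'=a$.
\end{itemize}

We need two axioms. The first describes the frame near a trigger. Write $\lambda_a$ for $\lambda_a^{4d+1}$. Let ${\Uparrow}a$ consist of all $a'\geq a$, together with $t_i$ if $a=s_i$. Put
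\[
\mathsf{up}_a=\Box\bigvee_{a'\in{\Uparrow}a}\lambda_{a'}\ \wedge\ \bigwedge_{a'\geq a}\Bigl(\Diamond\lambda_{a'}\wedge\bigl(\Diamond(\lambda_{a'}\wedge q_2)\to\Box(\lambda_{a'}\to q_2)\bigr)\Bigr).
\]
Let $\mathsf{down}_a$ be its mirror image, with $\bd$, $\bb$ and $\leq$, and with the roles of $s_i$ and $t_i$ exchanged. Let $\mathsf{Loc}$ say that exactly one $\lambda_a$ holds, and that $\lambda_a\to\mathsf{up}_a\wedge\mathsf{down}_a$ for every $a$.

The second axiom translates $\alpha$. For each variable $p$, introduce variables $p_a$, for $a\in P$, with $p_b=p$. A valuation $V$ on $\ff^P$ induces the valuation $V^\flat(p_a)=\{w:(w,a)\in V(p)\}$ on $\ff$. For $a,a'\in P$, fix a shortest path $a=a_0,\dots,a_k=a'$ in $P$ and put
\[
\dm{a\leadsto a'}\psi=M_1(\lambda^j_{a_1}\wedge M_2(\lambda^j_{a_2}\wedge\cdots M_k(\lambda^j_{a_k}\wedge\psi)\cdots)),
\]
where $M_i$ is $\Diamond$ if $a_{i-1}<a_i$, and $\bd$ otherwise. The translation $\psi^{j}$ commutes with the Boolean connectives and is given by $(p_a)^j=\dm{b\leadsto a}p$ and
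\begin{align*}
(\dm{r_i}\psi)^j&=\dm{b\leadsto s_i}\Diamond(\lambda^j_{t_i}\wedge\dm{t_i\leadsto b}\psi^j),\\
(\dm{r_i^{-1}}\psi)^j&=\dm{b\leadsto t_i}\bd(\lambda^j_{s_i}\wedge\dm{s_i\leadsto b}\psi^j).
\end{align*}
Write $\mathrm{md}$ for modal depth. By $(*)$ and induction on $\psi$, we obtain:
\begin{itemize}
\item[$(**)$] If $V$ is good at $(w,b)$, and $v$ is within distance $j-\mathrm{md}(\psi)\geq0$ of $w$, then $\ff^P,V,(v,b)\vDash\psi^j$ if and only if $\ff,V^\flat,v\vDash\psi$.
\end{itemize}

\begin{definition}
$L^g$ is the extension of $\TL{Grz}$ by the axioms
\[
\text{(T1)}\quad\beta\to\lambda_b\wedge\nabla^{4d}\mathsf{Loc},
\qquad\qquad
\text{(T2)}\quad\beta\to\alpha^{\mathrm{md}(\alpha)}.
\]
\end{definition}

By $(*)$, every $\ff^P$ validates (T1). By $(**)$, the frame $\ff^P$ validates (T2) if and only if $\ff$ validates $\alpha$.

\begin{lemma}\label{lem:structure}
Every component of a differentiated general frame for $L^g$ is either a poset of depth at most $2$, or isomorphic as a Kripke frame to $\ff^P$ for some frame $\ff$.
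\end{lemma}

\begin{proof}
Suppose first that the component has no trigger. If $x\leq y\leq x$ with $x\neq y$, then $x$ and $y$ have no further successors. Since admissible sets separate them, $\mathsf{grz}$ is refuted. So the component is a poset of depth at most $2$.

Now let $x$ be a trigger, and fix admissible values of $q_0,q_1$ that are good at $x$. Say that a point has \emph{name} $a$ if it satisfies $\lambda_a$. We apply (T1), letting $q_2$ range over the admissible sets. It shows that $x$ has name $b$, and that every point $y$ within distance $4d$ of $x$ has a unique name $a$ and satisfies the following conditions and their mirror images:
\begin{itemize}
\item for each $a'\geq a$, the point $y$ has exactly one successor named $a'$;
\item any other successor of $y$ is named $t_i$, and in that case $a=s_i$.
\end{itemize}

Let $x'$ be a point named $b$ within distance $2d+1$ of $x$. Following the edges of the tree from $x'$, and also the edge $b<m$, we obtain a map $f$ from $P$ with $f(b)=x'$ and with $f(a)$ named $a$. The successor of $f(m)$ named $u$ is a successor of $f(b)$, so it equals $f(u)$. Hence $f$ is a copy of $P$. In particular, $x'$ is a trigger. By Lemma~\ref{lem:decode}, $f$ depends only on $x'$ and not on the valuation. We denote it by $f_{x'}$.

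Taking $x'=x$, we see that every trigger $x$ has such a copy $f_x$. Each point within distance $d+1$ of $x$, with name $a$ say, equals $f_{x'}(a)$ for some $x'$ as above: walk from it along $P$ to a point named $b$. Thus, apart from those given by $P$, the only comparabilities involving a point of $f_x[P]$ have the form $f_x(s_i)\leq f_{x'}(t_i)$ or $f_{x'}(s_i)\leq f_x(t_i)$, with $x'$ a trigger.

The copies of distinct triggers are disjoint. Indeed, suppose $f_x(a)=f_{x'}(a')$, so that $x'$ is within distance $2d$ of $x$. By the two conditions above, a trigger in this region must be named $b$. Hence $f_{x'}(a')$ is named $a'$, and $a=a'$. Walking back to $b$ gives $x=x'$.

So the component is the disjoint union of the sets $f_x[P]$, where $x$ ranges over the set $W$ of its triggers. It is isomorphic to $(W,r_1,\dots,r_n)^P$, where $x\mathrel{r_i}x'$ if and only if $f_x(s_i)\leq f_{x'}(t_i)$.
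\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sim}]
The axioms of $L^g$ are computable from $\alpha$, and the claim about the canonical frame follows from Lemma~\ref{lem:structure}.

Suppose that $L^g$ is Kripke complete, and let $\psi$ be $L$-consistent. Let $\ff$ be the canonical frame of $L$. Equip $\ff^P$ with the sets $\bigcup_a Y_a\times\{a\}$, where all $Y_a$ are admissible. This is a general frame. By $(*)$ and $(**)$, it validates $L^g$ and satisfies $\beta\wedge\psi^{\mathrm{md}(\psi)}$. So this formula is satisfiable in a Kripke frame for $L^g$. The component in which it is satisfied contains a trigger, and so it has the form $\fg^P$ by Lemma~\ref{lem:structure}. Then $\fg$ validates $\alpha$ and satisfies $\psi$, by $(**)$. Hence $L$ is Kripke complete.

Conversely, suppose that $L$ is Kripke complete, and let $\chi$ be $L^g$-consistent. Consider a component of the canonical model of $L^g$ in which $\chi$ is satisfied, and let $V$ be the canonical valuation on it. If the component is a poset of depth at most $2$, then $\beta$ is unsatisfiable in it. So it is a Kripke frame for $L^g$, and we are done.

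Otherwise the component is some $\ff^P$, and $\chi$ is true at some $(w_0,a_0)$. There are formulas $\chi_a$, for $a\in P$, such that for all frames $\fg$ and valuations $V'$,
\[
\fg^P,V',(w,a)\vDash\chi\iff\fg,V'^\flat,w\vDash\chi_a .
\]
They are defined by the evident induction: $(\Diamond\xi)_a$ is $\bigvee_{a'\geq a}\xi_{a'}$, with the extra disjunct $\dm{r_i}\xi_{t_i}$ if $a=s_i$, and $\bd$ is treated symmetrically.

We claim that every substitution instance $\alpha(\psi_1,\dots,\psi_k)$ of $\alpha$ is true at every point $w$ of the model $(\ff,V^\flat)$. Give $q_0,q_1$ admissible values that are good at $(w,b)$, and take $j\geq\mathrm{md}(\alpha)+\max_i\mathrm{md}(\psi_i)$. The truth set of each $\psi_i^{j}$ is admissible. By $(**)$, it contains $(v,b)$ exactly when $\psi_i$ is true at $v$, for all $v$ within distance $\mathrm{md}(\alpha)$ of $w$. Assign these sets to the variables of $\alpha$. Then (T2) and $(**)$ yield the claim.

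It follows that $L$ is true throughout $(\ff,V^\flat)$, so $\chi_{a_0}$ is $L$-consistent. By completeness, $\chi_{a_0}$ is satisfiable in a Kripke frame $\fg$ for $L$. Every valuation on $\fg$ of the variables $p_a$ has the form $V'^\flat$. Therefore $\fg^P$ is a Kripke frame for $L^g$ in which $\chi$ is satisfiable.
\end{proof}

\subsection{Reduction}\label{sub:red}

We can now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $\Phi$, compute $\theta$ by Corollary~\ref{cor:Th}, and put $M=L(\theta)^g$. By Proposition~\ref{prop:compl} and Theorem~\ref{thm:sim},
\[
\Phi\text{ is satisfiable}\iff\theta\text{ has a Kripke frame}\iff M\text{ is Kripke complete}.
\]
We have a finite axiomatization of $M$ over $\TL{Grz}$, and hence also over $\TL{S4}$, $\TL{K4}$ and $\TL{K}$. This settles the four tense cases. Since $M$ is a finitely axiomatized bimodal logic, Theorem~\ref{thm:KW} settles the case of $\ML{K}$.

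For $\ML{biIPC}$, compute an axiom for $\rho M$ by Theorem~\ref{thm:BE}. The canonical frame of $M$ is a poset of depth at most $3$, so $\rho M$ contains the intuitionistic formula bounding depth by $3$. Every poset validating $\rho M$ therefore validates $\TL{Grz}$, and hence validates $\sigma\rho M=M$. Conversely, every Kripke frame for $M$ is a poset validating $\rho M$. So the two logics have the same class $\mathcal C$ of Kripke frames. The bi-intuitionistic logic of $\mathcal C$ is $\rho\,\Log(\mathcal C)$, and $\rho$ is injective on $\NExt\TL{Grz}$. Thus $\rho M$ is Kripke complete if and only if $M$ is.

In all six cases we have shown $\Sat\leq_m\KC(L_0)$. The reverse reduction is Proposition~\ref{prop:upper}.
\end{proof}

\end{document}
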